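\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\orb}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\tr}{\operatorname{tr}}

\title[Commensurability of alternating links with large faces]{Commensurability of alternating links with large faces in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to commensurability all alternating links in thickened surfaces whose diagrams have no face with fewer than $10^5$ sides. No symmetry is assumed, and the genus and the number of faces are unrestricted. Two such links have commensurable exteriors, or commensurable doubled exteriors, exactly when their projection graphs have a common finite cover. None is arithmetic, and the diagram determines the minimal orbifold of the class up to degree two. The geometric input is a diagonally dominant system of gluing equations. The classification then comes from a rigidity property of a Coxeter subgroup of the extended Picard group.
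\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic $3$--manifolds are \emph{commensurable} when a finite cover of one is isometric to a finite cover of the other. For link complements, one would like to read this relation from a diagram. This is difficult because the diagram does not directly give the hyperbolic metric, and because a common cover need not respect meridians or projection surfaces.

Let $F$ be a closed orientable surface of genus at least $2$, and let $L\subset F\times I$ be an alternating link with projection graph $\G\subset F$. We consider the exterior $M=(F\times I)\smallsetminus L$, with totally geodesic boundary, and its double $DM$. Futer and Kaplan-Kelly \cite{FK} settled arithmeticity and commensurability when $\G$ is a tiling with the pattern $[m,n,m,n]$ at every vertex. There the pair $\{m,n\}$ is a complete commensurability invariant. Their proof rests on the symmetry of the tiling, which makes the metric explicit.

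This paper removes the symmetry. Call a diagram \emph{large} if every face is a disk with at least $10^5$ sides. Write $\widetilde\G$ for the preimage of $\G$ in the universal cover $\widetilde F$.

\begin{theorem}\label{Thm:Main}
Let $\G\subset F$ and $\G'\subset F'$ be the projection graphs of large alternating diagrams, with exteriors $M$ and $M'$. The following are equivalent.
\begin{enumerate}
\item The doubles $DM$ and $DM'$ are commensurable.
\item The exteriors $M$ and $M'$ are commensurable.
\item The pairs $(\widetilde F,\widetilde\G)$ and $(\widetilde F',\widetilde\G')$ are homeomorphic.
\item The pairs $(F,\G)$ and $(F',\G')$ have a common finite cover.
\end{enumerate}
\end{theorem}

The automorphism group of $\widetilde\G$ produces an orbifold $\orb(\G)$ covered by $DM$ (Definition~\ref{Def:Orb}). Apart from very symmetric diagrams, nothing smaller is commensurable with $DM$.

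\begin{theorem}\label{Thm:Minimal}
For a large alternating diagram, $DM$ is non-arithmetic, and $\orb(\G)$ covers the minimal orbifold in its commensurability class with degree $1$ or $2$. The degree is $1$ unless, for every face of $\widetilde\G$, the rotation of that face by two sides extends to an automorphism of $\widetilde\G$.
\end{theorem}

The tiling links satisfy the exceptional condition. They form a two-parameter family of commensurability classes, whereas large diagrams give factorially many.

\begin{corollary}\label{Cor:Count}
Commensurability of large alternating diagrams can be decided in time polynomial in the number of crossings. For odd $c>10^5+1$, the large alternating diagrams with $c$ crossings represent at least $(2c-3)!!/(2c^2)$ commensurability classes.
\end{corollary}

Earlier classifications include those of two-bridge knots and links \cite{RW,MW} and of fully augmented pretzel links \cite{MMT}. The standard tool is the comparison of canonical decompositions, due to Goodman, Heard and Hodgson \cite{GHH}, which is also used in \cite{FK}. We instead recognize the core geodesics of a Dehn filling and drill them out. This idea has precedents in the work of Neumann and Reid on chain links \cite{NR}, and of Hoffman, Millichap and Worden on highly twisted knots \cite{HMW}.

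The effective Dehn filling theorems of \cite{HK,FPS} would here require $\sum_f 1/n_f$ to be small, where $n_f$ is the number of sides of the face $f$. That sum is unbounded over large diagrams. We therefore construct the metric directly, on the tetrahedra, or \emph{wedges}, of Adams, Calderon and Mayer \cite{ACM}.

\begin{theorem}\label{Thm:Geometry}
For a large alternating diagram, the decomposition of $M$ into wedges is geometric. The vertical arc through a face $f$ is a geodesic orthogonal to $\partial M$, whose length is within $2\%$ of $2\pi/n_f$.
\end{theorem}

Hyperbolicity of these exteriors is known \cite{AAH,HP}. What we need is control of every wedge, uniformly in the size of the diagram. Our equations are of the kind studied in \cite{FP}, with unknowns attached to the diagram in the spirit of \cite{TT}.

The constant $10^5$ is not optimized, and diagrams with small faces are not classified here. Some lower bound is needed in Theorem~\ref{Thm:Minimal}, since the $[6,6,6,6]$ links are arithmetic \cite{FK}.

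\subsection{Organization}
Sections~\ref{Sec:Links} and~\ref{Sec:Background} contain background. Section~\ref{Sec:Geometry} proves Theorem~\ref{Thm:Geometry}. Section~\ref{Sec:Drilled} studies the manifold obtained by drilling the vertical arcs. Section~\ref{Sec:Proofs} proves the remaining results.

\section{Links in thickened surfaces and their exteriors}\label{Sec:Links}

\subsection{Diagrams and their covers}
Throughout, $I=[-1,1]$ and $\G\subset F$ is a $4$--valent graph whose faces are disks, equipped with alternating crossing information. Each edge thus has an \emph{over end} and an \emph{under end}. Since $\G$ is connected, it determines the crossings up to switching all of them. Incidences are always counted with multiplicity.

A \emph{flag} is a triangle in the barycentric subdivision of $(F,\G)$. Let $\Aut(\widetilde\G)$ be the group of combinatorial automorphisms of $(\widetilde F,\widetilde\G)$, including those that reverse orientation. It acts freely on flags, so it contains $\pi_1F$ with finite index.

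\begin{lemma}\label{Lem:Easy}
In Theorem~\ref{Thm:Main}, $(3)\Leftrightarrow(4)\Rightarrow(2)\Rightarrow(1)$.
\end{lemma}

\begin{proof}
Clearly $(4)$ implies $(3)$. Given $(3)$, the groups $\pi_1F$ and $\pi_1F'$ have finite index in the same automorphism group, and their intersection gives $(4)$. On a common cover, the two lifted links agree, possibly after reflecting $I$. So $M$ and $M'$ have homeomorphic finite covers. Mostow--Prasad rigidity, applied to the doubles, makes these covers isometric. Doubling a common cover gives $(1)$.
\end{proof}

\begin{defn}\label{Def:Orb}
Each $\varphi\in\Aut(\widetilde\G)$ preserves all crossings or switches all of them. Hence exactly one of the maps $\varphi\times(\pm\mathrm{id})$ preserves the lifted link $\widetilde L$. Let $\orb(\G)$ be the quotient of $(\widetilde F\times I)\smallsetminus\widetilde L$ by this action, with its boundary turned into a mirror.
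\end{defn}

\subsection{Wedges}\label{Sec:Wedges}
We recall the decomposition of \cite{ACM}. Its topological construction uses only that the diagram is alternating and that the faces are disks. It has the following edges:
\begin{itemize}
\item for each face $f$, a vertical \emph{face arc} $a_f$ joining the two boundary surfaces;
\item for each crossing $x$, the crossing arc $h_x$;
\item for each crossing $x$, an arc $t_x$ from the overstrand to $F\times\{1\}$, and an arc $b_x$ from the understrand to $F\times\{-1\}$.
\end{itemize}

Consider a corner of $f$ at $x$. It lies between an edge $e$ that is over at $x$ and an edge $e'$ that is under at $x$. Let $y,y'$ be the other ends of $e,e'$. The corner contributes one \emph{wedge}. This is a tetrahedron with ideal vertices $u,v$, on $e,e'$ respectively, and truncated vertices $T,B$, on the top and bottom boundary. Its edges are
\[
TB=a_f,\quad uv=h_x,\quad Tu=t_x,\quad Tv=t_{y'},\quad Bv=b_x,\quad Bu=b_y.
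\]
The faces are glued as follows.
\begin{itemize}
\item The faces $TBu$ and $TBv$ are glued to the wedges at the two neighboring corners of $f$.
\item The face $Tuv$ is glued to the other wedge at $x$ that contains $e'$.
\item The face $Buv$ is glued to the other wedge at $x$ that contains $e$.
\end{itemize}
The top truncation triangle is the cone over $e'$ from the center of $f$. The bottom one is the cone over $e$.

\section{Commensurability and arithmeticity}\label{Sec:Background}

For a lattice $\Gamma<\Isom(\HH^3)$, the commensurator $\Comm(\Gamma)$ consists of the isometries $g$ for which $\Gamma\cap g\Gamma g^{-1}$ has finite index in both groups. Besides Mostow--Prasad rigidity, we use three standard facts.

\begin{theorem}[Margulis \cite{Ma}]\label{Thm:Margulis}
If $\Gamma$ is non-arithmetic, then $\Comm(\Gamma)$ is a lattice. It contains every lattice that shares a finite-index subgroup with $\Gamma$.
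\end{theorem}

The \emph{minimal orbifold} in the class of $\Gamma$ is then $\HH^3/\Comm(\Gamma)$.

\begin{theorem}[{\cite[Chapter 8]{MR}}]\label{Thm:Traces}
If $\Gamma<PSL_2(\mathbb C)$ is a non-cocompact arithmetic lattice, then $\tr^2\gamma$ is an integer of an imaginary quadratic field for every $\gamma\in\Gamma$.
\end{theorem}

\begin{theorem}[J{\o}rgensen \cite{Jo}]\label{Thm:Jorgensen}
If $\gamma,h\in SL_2(\mathbb C)$ generate a discrete non-elementary group, then $|\tr^2\gamma-4|+|\tr[\gamma,h]-2|\ge1$.
\end{theorem}

\section{The hyperbolic structure}\label{Sec:Geometry}

From now on, all diagrams are large, and $\delta=10^{-4}$.

\subsection{A single wedge}
We use the hyperboloid model. Represent $T,B$ by unit spacelike vectors and $u,v$ by null vectors. Given $|w|,|w'|,|k|\le\delta$ and $0\le s\le\delta$, prescribe
\begin{equation}\label{Eq:Gram}
\begin{aligned}
\langle u,T\rangle&=-1,&\langle u,B\rangle&=-e^{w},&\langle u,v\rangle&=-2e^{k},\\
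\langle v,B\rangle&=-1,&\langle v,T\rangle&=-e^{-w'},&\langle T,B\rangle&=-\cosh s.
\end{aligned}
\end{equation}
The wedge consists of the points $z\in\HH^3$ that are non-negative combinations of $u,v,T,B$ and satisfy $\langle z,T\rangle\le0$ and $\langle z,B\rangle\le0$. Its edge $TB$ has length $s$.

To realize these data, put $u$ at $\infty$ and $v$ at $0$ in upper half-space, so that $-\langle z,u\rangle$ is the reciprocal of height. The truncation planes are hemispheres of radii $1$ and $e^{-w}$. Their centers lie at distances $P$ and $Q$ from $0$, and at distance $R$ from each other, where
\begin{equation}\label{Eq:Sides}
P^2=1+e^{-w'-k},\quad Q^2=e^{-2w}+e^{-w-k},\quad R^2=1+e^{-2w}+2e^{-w}\cosh s.
\end{equation}
The triangle with these sides is close to one with sides $\sqrt2,\sqrt2,2$. So the wedge exists and is non-degenerate, and this triangle is the link of $u$.

Let $\eta,\alpha,\beta,\alpha',\beta',\sigma$ be the dihedral angles at $uv,Tu,Bu,Tv,Bv,TB$. Then
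\begin{equation}\label{Eq:Pi}
\eta+\alpha+\beta=\eta+\alpha'+\beta'=\pi.
\end{equation}

\begin{lemma}\label{Lem:Angles}
With errors smaller than $500\delta^2$,
\[
\eta=\frac\pi2+\frac{2k+w'-w}4,\quad
\beta=\frac\pi4+\frac{2w-w'-k}4,\quad
\alpha'=\frac\pi4+\frac{w-2w'-k}4.
\]
Moreover $\sigma=g\,s$, where $g$ is a continuous function of $(w,w',k,s)$ with values in $(0.99,1.01)$.
\end{lemma}

\begin{proof}
We have
\[
\cos\eta=\frac{P^2+Q^2-R^2}{2PQ},\qquad \cos\beta=\frac{Q^2+R^2-P^2}{2QR}.
\]
Put $r=\cosh s-1$, so that $0\le r\le\delta^2$. Differentiating \eqref{Eq:Sides} at the origin gives the stated linear terms, together with a term $r/2$ in $\eta$ and a term $-r/4$ in $\beta$.

Now let $w,w',k,r$ be complex, of modulus at most $1/20$. Then
\[
|P^2-2|\le0.11,\qquad |Q^2-2|\le0.22,\qquad |R^2-4|\le0.32.
\]
Both cosines stay within $0.21$ of their central values. Hence both angles are holomorphic and stay within $1$ of their central values. By Cauchy's estimates, the terms of order at least two contribute at most $(20\delta)^2/(1-20\delta)<401\delta^2$ at our parameters. This proves the estimates for $\eta$ and $\beta$.

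Exchanging $T$ with $B$ and $u$ with $v$ replaces $(w,w')$ by $(-w',-w)$. This gives the estimate for $\alpha'$.

For $\sigma$, assume $s>0$ and write $S=\sinh s$. The top truncation triangle has vertices $(B+T\cosh s)/S$, $u+T$ and $e^{w'}v+T$. Put
\[
a=\cosh s+e^w,\quad b=\cosh s+e^{w'},\quad m=\sqrt{(a^2-S^2)(b^2-S^2)}.
\]
The hyperbolic cosines of its sides are $a/S$, $b/S$ and $1+2e^{k+w'}$. The law of cosines gives
\[
1-\cos\sigma=\frac{S^2}{m}\left(1+2e^{k+w'}-\frac{a^2+b^2-S^2}{ab+m}\right).
\]
The coefficient of $S^2$ is continuous up to $s=0$ and lies within $10^{-3}$ of $1/2$. The claim follows.
\end{proof}

\subsection{Gluing equations}
Assign a number $w_e$ to each edge of $\G$, a number $k_x$ to each crossing, and a number $s_f>0$ to each face, all of modulus at most $\delta$. Give the wedge at the corner $(f,x,e,e')$ the parameters $(w_e,w_{e'},k_x,s_f)$.

Paired faces are then isometric. Across $Tuv$ and $Buv$, the relevant entries of \eqref{Eq:Gram} agree exactly. Across the face containing $T$, $B$ and the ideal vertex on $e$, they agree after multiplying the null vector at the over end of $e$ by $e^{-w_e}$.

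For a crossing $x$, and for an edge $e$ with over end $x$ and under end $y$, define
\[
E_x=\sum_{\text{4 wedges at }x}\eta\;-\;2\pi,\qquad
\Phi_e=\sum_{\substack{\text{2 wedges at }x\\ \text{with $u$ on }e}}\beta\;-\sum_{\substack{\text{2 wedges at }y\\ \text{with $v$ on }e}}\alpha'.
\]

\begin{lemma}\label{Lem:Glue}
Suppose that all $E_x$ and $\Phi_e$ vanish, and that the angles $\sigma$ around each face arc sum to $2\pi$. Then the wedges give a complete hyperbolic structure on $M$ with totally geodesic boundary. In each wedge, the horosphere $\{\langle z,u\rangle=-1\}$ is translated a Euclidean distance at most $3$ by some non-trivial parabolic element of $\pi_1M$. The same holds for $v$.
\end{lemma}

\begin{proof}
The angle sums at $h_x$ and $a_f$ are $2\pi$ by assumption. Around $t_x$ there are four angles $\alpha$ from the wedges at $x$. There are also four angles $\alpha'$, from the under ends of the two edges that are over at $x$. Since $\Phi=0$, the latter have the same sum as the four angles $\beta$ at $x$. By \eqref{Eq:Pi}, the total is $4\pi-\sum\eta=2\pi$. The edge $b_x$ is treated symmetrically.

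There is no shearing along $a_f$, $t_x$ or $b_x$, because these edges end on truncation faces. There is none along $h_x$, because the gluings around it preserve $u$ and $v$. So we have a hyperbolic structure with totally geodesic boundary.

It remains to check completeness. The four cusp triangles on an edge $e$ of $\G$ form a cycle. The loop through them cuts off two angles $\beta$ on one side and two angles $\alpha'$ on the other. Along this loop the null vector is rescaled once by $e^{-w_e}$ and once by $e^{w_e}$. Its holonomy is therefore a Euclidean isometry with rotation angle $\pm\Phi_e=0$.

This translation identifies the top vertices of the two triangles at the over end of $e$. Those triangles meet along a side, have angles close to $\pi/2$ at the crossing arc, and have $P$ close to $\sqrt2$. So the translation length lies between $2$ and $3$. The holonomy of a cusp torus is abelian, and we have found a non-trivial translation in it. Hence it consists of translations, and the cusp is complete. The statement for $v$ follows by symmetry.
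\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Geometry}]
All norms in this proof are supremum norms. Let $O_x$ be the sum of $w$ over the two edges that are over at $x$, and let $U_x$ be the sum over the two that are under. By Lemma~\ref{Lem:Angles}, the vector $\Psi=(E,\Phi)$ differs by at most $2000\delta^2$ from the linear function $\mathcal L(w,k)=(E^0,\Phi^0)$, where
\[
E^0_x=2k_x+\frac{U_x-O_x}2,\qquad
\Phi^0_e=2w_e-\frac{U_x+O_y}4-\frac{k_x-k_y}2.
\]
Eliminating $k$ gives
\begin{equation}\label{Eq:Dominant}
2w_e-\frac{O_x+U_x+O_y+U_y}{8}=\Phi^0_e+\frac{E^0_x-E^0_y}4.
\end{equation}
The fraction on the left has modulus at most $\|w\|$. Taking $e$ with $|w_e|$ maximal, we obtain
\[
\|w\|\le\|\Phi^0\|+\tfrac12\|E^0\|,\qquad \|k\|\le\tfrac12\|E^0\|+\|w\|.
\]
So the square linear system $\mathcal L$ is invertible, and $\|\mathcal L^{-1}\|\le2$ independently of the diagram.

On the box $\|(w,k)\|\le\delta$, $0\le s_f\le\delta$, consider the continuous map
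\[
(w,k)\mapsto(w,k)-\mathcal L^{-1}\Psi(w,k,s),\qquad
s_f\mapsto 2\pi\Big/\sum_{\text{corners of }f}g.
\]
The new $(w,k)$ has norm at most $4000\delta^2<\delta$. The new $s_f$ is positive and at most $2\pi/(0.99\cdot10^5)<\delta$. By Brouwer's theorem there is a fixed point. It satisfies the hypotheses of Lemma~\ref{Lem:Glue}, and $n_fs_f/2\pi$ lies between $1/1.01$ and $1/0.99$.
\end{proof}

\subsection{Short elements}
Write $DM=\HH^3/\Gamma$. The double of $a_f$ is a simple closed geodesic of length $2s_f$. We call its lifts \emph{face axes}. The product of the reflections in the two truncation planes of a wedge is an element of $\Gamma$ that translates along a face axis by $2s_f$, without rotation. We call it a \emph{face translation}.

\begin{lemma}\label{Lem:Short}
Every point of $\HH^3$ is moved a distance at most $6$ by a parabolic element of $\Gamma$ or by a face translation.
\end{lemma}

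\begin{proof}
Let $z=pu+qv+\xi T+\zeta B$ lie in a wedge. If $-\langle z,u\rangle\le1$ or $-\langle z,v\rangle\le1$, use the parabolic element from Lemma~\ref{Lem:Glue}.

Otherwise, put $t=-\langle z,T\rangle$ and $b=-\langle z,B\rangle$. These are the hyperbolic sines of the distances from $z$ to the truncation planes. In the identity
\[
1=-p\langle z,u\rangle-q\langle z,v\rangle+\xi t+\zeta b
\]
all four terms are non-negative. Hence $p+q\le1$ and $\xi t+\zeta b\le1$.

If $\xi,\zeta\ge1$, then $t+b\le1$. If not, assume by symmetry that $\zeta<1$. The inequality $t\ge0$ gives $\xi\le e^\delta+\cosh s<2.1$, and therefore
\[
t+b\le(1+e^\delta)(p+q)+(\xi+\zeta)(\cosh s-1)<3.
\]
In either case, the face translation moves $z$ by at most $2(t+b)\le6$.
\end{proof}

\section{The drilled exterior and a Coxeter group}\label{Sec:Drilled}

Let $M^\circ$ be the complement of the face arcs in $M$. Its double $DM^\circ$ is the complement in $DM$ of the corresponding closed geodesics.

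\subsection{The limiting wedge}
Set all the parameters $w,k,s$ equal to $0$. The equations $E=\Phi=0$ hold, and the edge $TB$ shrinks to an ideal vertex. Place this vertex at $\infty$, with $u=0$ and $v=1$. The wedge becomes the region $\Delta$ over the rectangle
\[
0\le\operatorname{Re}z\le1,\qquad |\operatorname{Im}z|\le\tfrac12,
\]
lying above the two hemispheres of radius $1/\sqrt2$ centered at $(1\pm i)/2$. Its truncation planes are $\operatorname{Im}z=\pm\frac12$. All its dihedral angles are $\pi/2$ or $\pi/4$.

The proof of Lemma~\ref{Lem:Glue} applies to these wedges. At a new cusp, the cross-section is an annulus made of $n_f$ unit squares. So copies of $\Delta$ give the complete structure on $M^\circ$, and we write $DM^\circ=\HH^3/\Gamma^\circ$.

Let $W$ be the group generated by the reflections in the faces of $\Delta$, together with its symmetries $z\mapsto\bar z$ and $z\mapsto1-\bar z$. It permutes the copies of $\Delta$ that tile $\HH^3$, a quarter of $\Delta$ is a fundamental domain, and $\Gamma^\circ<W$. Explicitly, $W$ is generated by the maps sending $z$ to
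\begin{equation}\label{Eq:Gens}
-\bar z,\qquad 1-\bar z,\qquad \bar z,\qquad \bar z+i,\qquad \frac{\bar z}{(1-i)\bar z+i}.
\end{equation}
Thus $W$ has finite index in the extension of $PGL_2(\Z[i])$ by complex conjugation, and its cusp set is $\mathbb P^1(\Q(i))=W\infty\cup W0$.

Reduction modulo $1+i$ sorts these cusps into three classes, the points of $\mathbb P^1(\mathbb F_2)$. Let $\F$ be the class of $\infty$. The generators \eqref{Eq:Gens} preserve $\F$, and $0\notin\F$. Therefore $\F=W\infty$ is exactly the set of cusps that come from face arcs.

An element of $W$ fixing $\infty$ preserves the family of truncation planes through $\infty$. Together with \eqref{Eq:Gens}, this shows that
\begin{equation}\label{Eq:Stab}
\operatorname{Stab}_W(\infty)=\{z\mapsto\pm z+b,\ \ z\mapsto\pm\bar z+b\ :\ b\in\Z[i]\}.
\end{equation}

For $p=\omega\infty\in\F$, with $\omega\in W$, let $\tau_p$ and $\kappa_p$ be the conjugates by $\omega$ of $z\mapsto z+1$ and $z\mapsto z+2i$. By \eqref{Eq:Stab}, they are well defined up to inversion. Let $n(p)$ be the number of sides of the face corresponding to $p$. The group $\Gamma^\circ$ contains $\kappa_p$, which crosses the two boundary surfaces. It also contains the \emph{meridian} $\mu_p=\tau_p^{n(p)}$ of the drilled geodesic.

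\subsection{Rigidity of the meridians}
The group $\Gamma^\circ$ is arithmetic, and its commensurability class does not depend on the diagram. However, a commensuration that respects meridians is tightly constrained. We use primes for objects associated to a second diagram.

\begin{prop}\label{Prop:Rigid}
Let $g\in\Isom(\HH^3)$ preserve both $\mathbb P^1(\Q(i))$ and $\F$. Suppose that $g\mu_pg^{-1}=(\mu'_{gp})^{\pm1}$ for every $p\in\F$. Then $g\in W$, and $n'(gp)=n(p)$ for every $p\in\F$.
\end{prop}

\begin{proof}
Complex conjugation lies in $W$. After composing $g$ with it, and conjugating $\Gamma'^\circ$ accordingly, we may assume that $g$ preserves orientation. Represent $g$ by a matrix over $\Z[i]$ with coprime entries.

\emph{Step 1: no odd prime divides $\det g$.}
Let $N$ be the group generated by all the $\mu_p$. It is a non-trivial normal subgroup of $\Gamma^\circ$, so it is non-elementary. Its normalizer $\mathcal N$ in $PSL_2(\mathbb C)$ is therefore discrete. By hypothesis, $\mathcal N$ contains both $\Gamma^\circ$ and $g^{-1}\Gamma'^\circ g$. Every element of $\mathcal N$ has a power in $\Gamma^\circ<PGL_2(\Z[i])$, so its trace is an algebraic integer.

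Write $\kappa_p=1+X_p$ with $X_p$ nilpotent. Then $1+X_p$ and $1+g^{-1}X_qg$ lie in $\mathcal N$ for all $p,q\in\F$. Taking the trace of their product shows that
\[
\tr(X_p\,g^{-1}X_qg)\in\Z[i].
\]
For $p=\infty,\frac12,-\frac12$, the matrices $X_p$ are, up to units,
\[
2\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
2\begin{pmatrix}-2&1\\-4&2\end{pmatrix},\qquad
2\begin{pmatrix}2&1\\-4&-2\end{pmatrix}.
\]
They span the module $\mathfrak s$ of traceless matrices over $\Z[i,\frac12]$. The trace form on $\mathfrak s$ is unimodular, so $g^{-1}\mathfrak s g\subset\mathfrak s$.

Suppose an odd prime $\mathfrak p$ divides $\det g$. Then $\operatorname{adj}(g)Xg\equiv0\pmod{\mathfrak p}$ for all $X\in\mathfrak s$. But $g$ has rank one modulo $\mathfrak p$, and its image is the kernel of $\operatorname{adj}(g)$. So every traceless matrix modulo $\mathfrak p$ would preserve this line, which is false.

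\emph{Step 2: $1+i$ does not divide $\det g$.}
Otherwise $g$ has rank one modulo $1+i$. Its kernel $K$ and image $J$ are points of $\mathbb P^1(\mathbb F_2)$, and $g$ sends every cusp outside the class $K$ into the class $J$. Some class is different from both $K$ and $\F$. Since $g$ preserves the complement of $\F$, it follows that $J\ne\F$. Since $g$ also preserves $\F$, we must have $K=\F$.

The same argument applies to $\operatorname{adj}(g)$, whose kernel is $J$. It gives $J=\F$, a contradiction.

\emph{Step 3.}
Now $g\in PGL_2(\Z[i])$. Choose $\omega\in W$ with $\omega g\infty=\infty$. Then $\omega g$ has the form $z\mapsto\epsilon z+b$ or $z\mapsto\epsilon\bar z+b$, with $\epsilon$ a unit and $b\in\Z[i]$. It conjugates the real translation $\mu_\infty$ to $\omega(\mu'_{g\infty})^{\pm1}\omega^{-1}$, which is again a real translation. So $\epsilon=\pm1$, and $g\in W$ by \eqref{Eq:Stab}.

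Finally, $g\in W$ implies $g\tau_pg^{-1}=\tau_{gp}^{\pm1}$. Hence $n'(gp)=n(p)$.
\end{proof}

We now recover the diagram. Let $\Pi$ be a truncation plane. It is a universal cover of a component of $\partial M^\circ$, which is a copy of $F$ with the face centers removed. It is tiled by truncation triangles, and their compact sides form the lift of $\G$. So each quarter of a wedge, which contains half of one truncation triangle, determines a flag of $\G$.

\begin{lemma}\label{Lem:Recover}
Suppose that $g\in W$ satisfies $n'(gp)=n(p)$ for all $p\in\F$. Then $g$ induces a homeomorphism $(\widetilde F,\widetilde\G)\to(\widetilde F',\widetilde\G')$ from each truncation plane $\Pi$. It carries a lift of the flag of each quarter wedge adjacent to $\Pi$ to a lift of the flag of its image.
\end{lemma}

\begin{proof}
The meridians $\mu_p$ with $p\in\partial\Pi$ are the loops around the punctures of $F$. The quotient of $\Pi$ by the group they generate is therefore $\widetilde F$ with its face centers removed. The isometry $g$ takes $\Pi$ to a truncation plane, preserves the tilings, and matches these groups. The induced homeomorphism extends over the face centers.
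\end{proof}

\section{Commensurability of the link exteriors}\label{Sec:Proofs}

\subsection{Recognizing the face axes}

\begin{lemma}\label{Lem:Axes}
The group $\Gamma$ is non-arithmetic. If $\Gamma'$ comes from another large diagram and shares a finite-index subgroup with $\Gamma$, then the two groups have the same face axes.
\end{lemma}

\begin{proof}
A face translation $\gamma\in\Gamma$ has $\tr^2\gamma=4\cosh^2s_f$, which lies strictly between $4$ and $5$. By Theorem~\ref{Thm:Traces}, $\Gamma$ is non-arithmetic. By Theorem~\ref{Thm:Margulis}, the groups $\Gamma$ and $\Gamma'$ lie in a common discrete group.

Normalize so that $\gamma$ is diagonal, with axis $A$ through the point $o$ at height $1$ above $0$. By Lemma~\ref{Lem:Short}, there is an element $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma'$ that is parabolic or a face translation, and that moves $o$ by at most $6$. Then
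\[
2|bc|\le|a|^2+|b|^2+|c|^2+|d|^2\le2\cosh6.
\]
Consequently
\[
|\tr^2\gamma-4|+|\tr[\gamma,h]-2|=4\sinh^2s_f\,(1+|bc|)<1.
\]
By Theorem~\ref{Thm:Jorgensen}, the discrete group $\langle\gamma,h\rangle$ is elementary. So $h$ preserves $A$. Thus $h$ is not parabolic, and it is a face translation with axis $A$. Exchanging $\Gamma$ and $\Gamma'$ finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Lemma~\ref{Lem:Easy}, it remains to prove $(1)\Rightarrow(3)$. Conjugate so that $\Gamma\cap\Gamma'$ has finite index in both groups. By Lemma~\ref{Lem:Axes}, they have the same set of face axes. Removing the image of this set from $\HH^3/(\Gamma\cap\Gamma')$ gives a common finite cover of $DM^\circ$ and $DM'^\circ$. Under both covering maps, the new cusps go to face cusps, and their meridians map homeomorphically to meridians.

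This cover inherits two complete hyperbolic structures of finite volume. By Mostow--Prasad rigidity, an isometry $g$ of $\HH^3$ conjugates one holonomy to the other. It preserves the cusp set and $\F$, and it matches the meridians. Proposition~\ref{Prop:Rigid} and Lemma~\ref{Lem:Recover} now give $(3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Minimal}]
Non-arithmeticity is part of Lemma~\ref{Lem:Axes}. Let $\Lambda=\Comm(\Gamma)$, and let $\Theta<\Lambda$ be the group of $\orb(\G)$. By Lemma~\ref{Lem:Axes}, $\Lambda$ preserves the union $\mathcal A$ of the face axes. Let $\Theta^\circ<\Lambda^\circ$ be the groups of all lifts of elements of $\Theta$ and $\Lambda$ to the universal cover of $\HH^3\smallsetminus\mathcal A$. Both contain $\Gamma^\circ$ with finite index.

Mostow--Prasad rigidity gives a homomorphism $\Lambda^\circ\to\Isom(\HH^3)$ that extends the inclusion of $\Gamma^\circ$. It is injective. Indeed, an element of the kernel centralizes a finite-index subgroup of $\Gamma^\circ$. It therefore projects trivially to $\Lambda$, and so lies in $\Gamma^\circ$. By Proposition~\ref{Prop:Rigid}, we may regard $\Lambda^\circ$ as a subgroup of $W$ that preserves the function $n$.

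The group $W$ acts simply transitively on quarter wedges, so we can compute $[\Lambda:\Theta]=[\Lambda^\circ:\Theta^\circ]$ by counting orbits. Up to $\Gamma^\circ$ and the reflections in truncation planes, a quarter wedge is a pair $(\phi,\pm)$. Here $\phi$ is a flag of $\G$, and the sign records top or bottom.

Suppose that $\Aut(\widetilde\G)$ has $m$ orbits of flags. It acts freely on flags, so $\Theta^\circ$ has $2m$ orbits of quarter wedges. By Lemma~\ref{Lem:Recover}, quarter wedges in one $\Lambda^\circ$--orbit have flags in one $\Aut(\widetilde\G)$--orbit. So $\Lambda^\circ$ has at least $m$ orbits, and the index is at most $2$.

If the index is $2$, then $(\phi,+)$ and $(\phi,-)$ are $\Lambda^\circ$--equivalent for every $\phi$. Let $\rho$ rotate each face by one side, so that $\rho e=e'$ in the notation of Section~\ref{Sec:Wedges}. Passing to the adjacent quarter across the horizontal midplane of a wedge commutes with $W$. This operation sends $(\phi,+)$ to $(\rho^{-1}\phi,-)$, and $(\phi,-)$ to $(\rho\phi,+)$. Hence $\rho^{-1}\phi$ and $\rho\phi$ lie in one $\Aut(\widetilde\G)$--orbit. An automorphism relating their lifts in a single face rotates that face by two sides.
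\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Count}]
A diagram with $c$ crossings has $8c$ flags, on which the three adjacency involutions act. Label each flag by the size of its face. Given a base flag, every word in the involutions then has a label.

These labels determine the pointed pair $(\widetilde F,\widetilde\G)$. This is because $\widetilde F$ is simply connected, so all relations among the involutions follow from those around its vertices, edges and faces. Condition $(3)$ of Theorem~\ref{Thm:Main} therefore says that some flag of $\G$ and some flag of $\G'$ assign equal labels to all words. This is an equivalence problem for finite automata, which partition refinement solves in polynomial time.

For the count, let $c$ be odd. By the Harer--Zagier formula \cite{HZ}, there are $(2c-3)!!/c$ rooted orientable maps with one vertex, one face and $c-1$ edges. At the root corner, split the vertex by a new edge into two vertices of degrees $c-2$ and $c+2$. Each unrooted, unoriented map arises at most $2c$ times. Its medial graph $\G$ carries an alternating diagram with $c$ crossings, whose faces have sizes $c-2$, $c+2$ and $2c$. This diagram is large, and $\G$ determines the map.

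The group $\pi_1F$ acts simply transitively on the faces of $\widetilde\G$ of each size. So its index in $\Aut(\widetilde\G)$ equals the order of the stabilizer of any face. This order divides both $2(c-2)$ and $2(c+2)$, and hence divides $2$. An involution of a polygon with an odd number of sides reverses orientation. Therefore $\pi_1F$ is the orientation-preserving subgroup of $\Aut(\widetilde\G)$, and $\widetilde\G$ determines $(F,\G)$. By Theorem~\ref{Thm:Main}, distinct graphs in this family give distinct commensurability classes.
\end{proof}

\end{document}
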